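\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theor}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}

\begin{document}
\title[Approximate eigenvalues of the doubling operator]{Approximate eigenvalues of the doubling operator in rearrangement invariant spaces on $(0,\infty)$: a short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Astashkin showed that, in a rearrangement invariant space on $(0,\infty)$ of fundamental type, the positive approximate eigenvalues of the operator $x(t)\mapsto x(t/2)$ fill one or two intervals determined by dilation indices of the space. We give a short elementary proof of this theorem, based on an estimate for the powers of a positive operator. The proof makes no use of the fundamental type assumption. As a consequence, the description of those $p$ for which $\ell^p$ is symmetrically finitely represented extends to all separable rearrangement invariant spaces on $(0,\infty)$.
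\end{abstract}

\maketitle

\section{Introduction.}

By Tsirelson's example \cite{Tsi}, an infinite-dimensional Banach space may contain neither $c_0$ nor any $\ell^p$. Krivine's theorem \cite{Kriv} says that one of these spaces is nevertheless present locally, on blocks of any given basic sequence. Rosenthal \cite{Ros} showed that, for a subsymmetric unconditional basis, admissible values of $p$ can be read off from the growth of sums of the basis vectors. In a rearrangement invariant (r.i.) function space, the natural substitutes for blocks are disjoint functions with a common distribution.

\begin{defin}
Let $X$ be a r.i. space on $(0,\infty)$, $1\le p\le\infty$ and $C>1$. Consider the following property: for each $n\in\N$ there are pairwise disjoint equimeasurable $x_1,\dots,x_n\in X$ with
\begin{equation}\label{rep}
C^{-1}\|a\|_p\le\Big\|\sum_{k=1}^n a_kx_k\Big\|_X\le C\|a\|_p,\qquad a\in\mathbb R^n.
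\end{equation}
We write $p\in\F(X)$, and call $\ell^p$ {\it symmetrically finitely represented} in $X$, if this holds for every $C>1$. We write $p\in\F_c(X)$ if it holds for some $C$.
\end{defin}

\begin{defin}
An operator $R$ on a normed space is {\it bounded below} if $\|x\|\le C\|Rx\|$ for some $C$ and all $x$. A real number $\lambda$ is an {\it approximate eigenvalue} of $T$ if $T-\lambda I$ is not bounded below.
\end{defin}

The two notions are linked by the {\it doubling operator} $\sigma x(t):=x(t/2)$, through the following result of Astashkin \cite{A11} (see also \cite[Theorem~3]{A21}).

\begin{theor}\label{link}
If $X$ is a separable r.i. space on $(0,\infty)$ and $1\le p\le\infty$, then $p\in\F(X)$ exactly when $2^{1/p}$ is an approximate eigenvalue of $\sigma$ in $X$.
\end{theor}

The main theorem of \cite{A21} (Theorem~4 there) identifies these approximate eigenvalues when $X$ is of fundamental type, that is, when the dilation indices of $X$ can be computed on characteristic functions. The same assumption is made in the later papers \cite{Aseq,A23,AC}. We give a short proof of this theorem, which is valid without the assumption. The indices in the statement are defined in Section~\ref{prel}.

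\begin{theor}\label{main}
For every r.i. space $X$ on $(0,\infty)$, the set of positive\footnote{As in \cite{A21}, only $\lambda>0$ is of interest. The operator $\sigma$ is invertible, and multiplication by $\sum_k(-1)^k\chi_{[2^k,2^{k+1})}$ conjugates it to $-\sigma$. So the set of all real approximate eigenvalues is $\Sigma_X\cup(-\Sigma_X)$.} approximate eigenvalues of $\sigma$ in $X$ equals
$$
\Sigma_X:=[2^{\alpha_X},2^{\beta_X^0}]\cup[2^{\alpha_X^\infty},2^{\beta_X}].
$$
Thus it is the interval $[2^{\alpha_X},2^{\beta_X}]$ if $\alpha_X^\infty\le\beta_X^0$, and a union of two disjoint intervals if $\alpha_X^\infty>\beta_X^0$.
\end{theor}

\begin{cor}\label{cor}
For every separable r.i. space $X$ on $(0,\infty)$,
$$
\F(X)=\F_c(X)=[1/\beta_X,1/\alpha_X^\infty]\cup[1/\beta_X^0,1/\alpha_X].
$$
\end{cor}

Theorem~\ref{link} is needed only for the corollary. For spaces that are not of fundamental type, both statements appear to be new.

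The proof in \cite{A21} transfers the problem to a shift on a sequence lattice by means of an averaging projection and a rearrangement inequality. It then determines the range of the shift minus $\lambda I$ by duality, analyses the norms of the unit vectors case by case, and treats the endpoints separately, using the stability of Fredholm operators. None of these steps is needed here. To see that approximate eigenvalues lie in $\Sigma_X$, we cut a decreasing function at the height of its value at $t=1$. For the converse we use a single fact: if $A$ is a positive operator with bounded orbits and $I-A$ is bounded below, then $\|A^n\|\to0$. Since this estimates operator norms, and not just the norms of characteristic functions, the fundamental type plays no role.

Several ingredients come from earlier work. Dyadic step functions and the square of a geometric sum are used in \cite{A21}, following Kalton \cite{Kal} (see also \cite{IK,AS}). In \cite{A21} the square is applied to a unit vector, whereas we apply it to all positive vectors, and also form it for a backward shift. Lemma~\ref{pos} is a variant of known stability criteria for positive operators; compare \cite[Theorem~3.3]{GM}. Excluding approximate eigenvalues by comparing $\|x\|$ with $\|\sigma^{\pm n}x\|$ is the easy half of the spectral characterization of uniformly expansive operators \cite{EH,H}. The Hilbert space prototype of Theorem~\ref{main} is Ridge's description of the approximate point spectrum of a weighted shift \cite{Ri}.

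\section{Preliminaries.}\label{prel}

\subsection{Rearrangement invariant spaces.}
Let $x^*$ denote the right-continuous nonincreasing rearrangement of $|x|$. Functions $x$ and $y$ are {\it equimeasurable} if $|x|$ and $|y|$ have the same distribution function. A nonzero Banach space $X$ of real measurable functions on $(0,\infty)$ is {\it rearrangement invariant} if $y\in X$ and $x^*\le y^*$ imply $x\in X$ and $\|x\|\le\|y\|$. We keep the convention of \cite{A21,LT} that a r.i. space is separable or has the Fatou property.

Only the following standard facts will be used (see \cite{KPS,LT}). We have $\|\sigma\|\le2$, $\|\sigma^{-1}\|\le1$ and $(\sigma^nx)^*=\sigma^n(x^*)$ for $n\in\Z$. Moreover,
\begin{equation}\label{fatou}
0\le w_m\uparrow w\in X\quad\Longrightarrow\quad\|w_m\|\to\|w\|,
\end{equation}
either by the Fatou property or because the norm of a separable r.i. space is order continuous.

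\subsection{Dilation indices.}
For $Y\subset X$ and $n\in\Z$ put
$$
h_n(Y):=\sup\Big\{\frac{\|x\|}{\|\sigma^nx\|}:\ x\in Y,\ x\ne0\Big\}.
$$
In particular, $h_n(X)=\|\sigma^{-n}\|$. Consider the sets
\begin{align*}
X^0&:=\{x\in X:\ x^*=0\text{ on }[1,\infty)\},\\
X^\infty&:=\{x\in X:\ x^*\text{ is constant on }(0,1)\}.
\end{align*}
The {\it Boyd indices} $\alpha_X,\beta_X$ and the {\it partial dilation indices} $\alpha_X^\infty,\beta_X^0$ are given by
\begin{equation}\label{ind}
\begin{aligned}
2^{-\alpha_X}&=\lim_{n\to\infty}h_n(X)^{1/n},&\qquad 2^{\beta_X}&=\lim_{n\to\infty}h_{-n}(X)^{1/n},\\
2^{-\alpha_X^\infty}&=\lim_{n\to\infty}h_n(X^\infty)^{1/n},&\qquad 2^{\beta_X^0}&=\lim_{n\to\infty}h_{-n}(X^0)^{1/n}.
\end{aligned}
\end{equation}
These are the indices of \cite{A21}, with the correction of $\alpha_X^\infty$ made in \cite{AC}; see Remark~\ref{defs} below. Clearly, $\alpha_X\le\alpha_X^\infty$ and $\beta_X^0\le\beta_X$, and all four indices lie in $[0,1]$.

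Because $\sigma X^\infty\subset X^\infty$ and $\sigma^{-1}X^0\subset X^0$, the four sequences whose roots are taken in \eqref{ind} are submultiplicative. For such a sequence $(a_n)$ the limit of $a_n^{1/n}$ exists and equals $\inf_n a_n^{1/n}$, so it is less than $1$ if and only if $a_n\to0$. Hence, for $\lambda>0$ and $n\to+\infty$,
\begin{equation}\label{crit}
\begin{aligned}
\lambda<2^{\alpha_X}&\iff\lambda^nh_n(X)\to0,\\
\lambda<2^{\alpha_X^\infty}&\iff\lambda^nh_n(X^\infty)\to0,\\
\lambda>2^{\beta_X}&\iff\lambda^{-n}h_{-n}(X)\to0,\\
\lambda>2^{\beta_X^0}&\iff\lambda^{-n}h_{-n}(X^0)\to0.
\end{aligned}
\end{equation}

\subsection{Dyadic step functions.}
Let $\Delta_k:=[2^k,2^{k+1})$. Denote by $D$, $D^0$ and $D^\infty$ the spaces of finite linear combinations of the functions $\chi_{\Delta_k}$ with $k\in\Z$, $k<0$ and $k\ge0$, respectively. They carry the norm of $X$.

\begin{lemma}\label{step}
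For all $n\in\Z$,
$$
h_n(X)\le8h_n(D),\quad h_n(X^0)\le8h_n(D^0),\quad h_n(X^\infty)\le8h_n(D^\infty).
$$
\end{lemma}

\begin{proof}
Let $(Y,Z,J)$ be one of the triples $(X,D,(0,\infty))$, $(X^0,D^0,(0,1))$, $(X^\infty,D^\infty,[1,\infty))$. For $x\in Y$ put
$$
w:=\sum_{k:\,\Delta_k\subset J}x^*(2^{k-1})\chi_{\Delta_k},\qquad\text{so that}\qquad x^*\chi_J\le w\le\sigma^2x^*.
$$
Then $\|x\|\le2\|w\|$. Indeed, $x^*=x^*\chi_J$ in the first two cases, while in the third the remaining part $x^*\chi_{(0,1)}$ is equimeasurable with $w\chi_{\Delta_0}$. The functions $w_m:=w\chi_{[2^{-m},2^m)}$ belong to $Z$, whence
$$
\|w_m\|\le h_n(Z)\|\sigma^nw_m\|\le h_n(Z)\|\sigma^{n+2}x\|\le4h_n(Z)\|\sigma^nx\|.
$$
Now let $m\to\infty$ and use \eqref{fatou}.
\end{proof}

\section{Positive operators and shifts in normed lattices.}

The lattices in this section need not be complete.

\begin{lemma}\label{pos}
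Let $A$ be a positive linear operator on a normed lattice $F$. Suppose that $\sup_{n\ge0}\|A^nx\|<\infty$ and $\|x\|\le C\|x-Ax\|$ for every $x\in F$. Then $\|A^n\|\le C^2/(n+1)$ for all $n\in\N$.
\end{lemma}

\begin{proof}
Since $|A^nx|\le A^n|x|$, it suffices to estimate $\|A^nx\|$ for $x\ge0$. Let $m>n$ and $S:=I+A+\dots+A^{m-1}$. The term $A^n$ occurs $n+1$ times in the expansion of $S^2$, and $(I-A)S=I-A^m$. Using positivity, and then the lower bound for $I-A$ twice, we obtain
$$
(n+1)\|A^nx\|\le\|S^2x\|\le C^2\|x-2A^mx+A^{2m}x\|.
$$
The right-hand side is bounded in $m$, so $A^nx\to0$ as $n\to\infty$. Knowing this, fix $n$ and let $m\to\infty$. The right-hand side then tends to $C^2\|x\|$.
\end{proof}

For a shift, the lemma applies either to the shift itself or to the backward shift on a half-line.

\begin{prop}\label{shift}
Let a normed lattice $F$ be the linear span of pairwise disjoint nonzero vectors $u_k\ge0$, $k\in\Z$, and let $G$ be the linear span of $\{u_k\}_{k\ge0}$. Suppose that the operator $T$ given by $Tu_k=u_{k+1}$ is bounded on $F$ and that $I-T$ is bounded below. Then, as $n\to\infty$,
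$$
\|T^n\|\to0\qquad\text{or}\qquad\sup_{0\ne x\in G}\frac{\|x\|}{\|T^nx\|}\to0.
$$
\end{prop}

\begin{proof}
Let $\|x\|\le C\|x-Tx\|$ on $F$. If $\sup_{k\ge0}\|u_k\|<\infty$, then every orbit $\{T^nx\}_{n\ge0}$ is bounded, and $\|T^n\|\to0$ by Lemma~\ref{pos}.

Otherwise, fix $N\ge1$ with $\|u_N\|\ge2C\|u_0\|$. Define a positive operator $B$ on $G$ by $Bu_0=0$ and $Bu_k=u_{k-1}$ for $k\ge1$. Each of its orbits is eventually zero. We check that $I-B$ is bounded below. Let
$$
x=\sum_{k\ge0}c_ku_k\in G,\qquad y:=x-Bx=\sum_{k\ge0}(c_k-c_{k+1})u_k.
$$
The norm of a disjoint sum dominates the norm of each of its terms. So, with $M:=\sum_{k=0}^{N-1}\|u_k\|^{-1}$,
$$
|c_0|\le|c_N|+\sum_{k=0}^{N-1}|c_k-c_{k+1}|\le\frac{\|x\|}{\|u_N\|}+M\|y\|.
$$
Since $x-Tx=c_0u_0-Ty$, the choice of $N$ gives
$$
\|x\|\le C|c_0|\,\|u_0\|+C\|Ty\|\le\tfrac12\|x\|+C\big(M\|u_0\|+\|T\|\big)\|y\|.
$$
Thus $I-B$ is bounded below, and $\|B^n\|\to0$ by Lemma~\ref{pos}. As $x=B^nT^nx$ for $x\in G$, the second alternative holds.
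\end{proof}

\section{A description of approximate eigenvalues of the doubling operator.}

\begin{proof}[Proof of Theorem~\ref{main}]
{\it Step 1: every approximate eigenvalue $\lambda>0$ lies in $\Sigma_X$.}
For $n\in\N$, each of the operators $\sigma^{\pm n}-\lambda^{\pm n}I$ is the product of a bounded operator and $\sigma-\lambda I$. Hence for every $n$ there is $x\in X$ with
\begin{equation}\label{two}
\|x\|=1,\qquad\|\sigma^nx\|\le K\lambda^n,\qquad\|\sigma^{-n}x\|\le K\lambda^{-n},
\end{equation}
where $K$ is independent of $n$ (here $K=2$ will do). This gives $\lambda^{\pm n}h_{\pm n}(X)\ge1/K$, so $2^{\alpha_X}\le\lambda\le2^{\beta_X}$ by \eqref{crit}.

Next, write $x^*=y+z$, where $z:=\min(x^*,x^*(1))$. Then $y\in X^0$, $z\in X^\infty$ and $0\le y,z\le x^*$. Therefore
\begin{align*}
1\le\|y\|+\|z\|&\le h_{-n}(X^0)\|\sigma^{-n}x\|+h_n(X^\infty)\|\sigma^nx\|\\
&\le K\big(\lambda^{-n}h_{-n}(X^0)+\lambda^nh_n(X^\infty)\big).
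\end{align*}
The last two terms cannot both tend to zero. By \eqref{crit}, $\lambda\le2^{\beta_X^0}$ or $\lambda\ge2^{\alpha_X^\infty}$. Thus $\lambda\in\Sigma_X$.

\smallskip
{\it Step 2: if $\lambda>0$ is not an approximate eigenvalue, then $\lambda\notin\Sigma_X$.}
Consider the invertible operator $T:=\lambda^{-1}\sigma$ on $D$. Both $I-T$ and $I-T^{-1}=-T^{-1}(I-T)$ are bounded below.

Apply Proposition~\ref{shift} to $T$ and $u_k:=T^k\chi_{\Delta_0}$. Here $G=D^\infty$, and we get
$$
\lambda^{-n}h_{-n}(D)\to0\qquad\text{or}\qquad\lambda^nh_n(D^\infty)\to0.
$$
By Lemma~\ref{step} and \eqref{crit}, $\lambda>2^{\beta_X}$ or $\lambda<2^{\alpha_X^\infty}$.

Now apply the proposition to $T^{-1}$ and $u_k:=T^{-k}\chi_{\Delta_{-1}}$. Here $G=D^0$, and we get
$$
\lambda^nh_n(D)\to0\qquad\text{or}\qquad\lambda^{-n}h_{-n}(D^0)\to0,
$$
so that $\lambda<2^{\alpha_X}$ or $\lambda>2^{\beta_X^0}$. Hence $\lambda$ belongs to neither of the two intervals forming $\Sigma_X$.
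\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Put $\lambda:=2^{1/p}$. If $\lambda\in\Sigma_X$, then $p\in\F(X)\subset\F_c(X)$ by Theorems~\ref{main} and~\ref{link}. Conversely, let $p\in\F_c(X)$. Take $x_1,\dots,x_{4^n}$ as in \eqref{rep} and set $v:=x_1+\dots+x_{2^n}$. Then $\sigma^{-n}v$ is equimeasurable with $x_1$, and $\sigma^nv$ with $x_1+\dots+x_{4^n}$. So $v/\|v\|$ satisfies \eqref{two} with $K=C^2$, and Step~1 shows that $\lambda\in\Sigma_X$.
\end{proof}

\section{Spaces of fundamental type.}

We finish by matching Theorem~\ref{main} with the statements in \cite{A21}. Let $\phi(t):=\|\chi_{(0,t)}\|$ be the fundamental function of $X$. If only the functions $\chi_{(0,t)}$ are admitted in the suprema defining \eqref{ind}, one obtains the dilation indices $\mu_\phi$, $\nu_\phi$, $\mu_\phi^\infty$, $\nu_\phi^0$ of $\phi$. Consequently,
\begin{equation}\label{fund}
\alpha_X\le\mu_\phi,\qquad\nu_\phi\le\beta_X,\qquad\alpha_X^\infty\le\mu_\phi^\infty,\qquad\nu_\phi^0\le\beta_X^0.
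\end{equation}
Thus $\Sigma_X$ always contains $[2^{\mu_\phi},2^{\nu_\phi^0}]\cup[2^{\mu_\phi^\infty},2^{\nu_\phi}]$, which recovers \cite[Theorem~6]{A21}. For a space of fundamental type all inequalities in \eqref{fund} are equalities by definition, and $\Sigma_X$ coincides with this union. This is the form in which the theorem is applied to Lorentz and Orlicz spaces in \cite{A21}. Spaces that are not of fundamental type exist by an example of Shimogaki \cite{Sh}.

\begin{remark}\label{defs}
In \cite{A21,AC}, $\beta_X^0$ is defined through the norms of the operators $x\mapsto\chi_{[0,1]}\sigma^n(x\chi_{[0,1]})=\sigma^n(x\chi_{[0,2^{-n}]})$, $n\in\N$. These norms equal $h_{-n}(X^0)$. In \cite{AC}, $\alpha_X^\infty$ is defined through $h_n(\mathcal G)$, where $\mathcal G$ consists of the functions $c\chi_{[1,2]}+g\in X$ with $c>0$, $|g|\le c$ and $g=0$ on $(0,2]$. We have $\mathcal G\subset X^\infty$, and for nonzero $x\in X^\infty$ the translate of $x^*$ by $1$ lies in $\mathcal G$. Hence $h_n(\mathcal G)=h_n(X^\infty)$.

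The definition of $\alpha_X^\infty$ originally printed in \cite{A21} admits all functions supported in $[1,\infty)$, and so, by translation, it yields just $\alpha_X$. Theorem~\ref{main} contains \cite[Theorem~4]{A21} under this reading too. Indeed, the fundamental type assumption then includes the equality $\alpha_X=\mu_\phi^\infty$, and since $\alpha_X\le\alpha_X^\infty\le\mu_\phi^\infty$, the printed and the corrected indices agree.
\end{remark}

\end{document}
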